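\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bx{{\mathbf x}}
\def\dv{{\rm div}\,}

\begin{document}

\title{Non-uniqueness of the spreading speed in attraction-repulsion chemotaxis systems with logistic source on $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the chemotaxis system
$$
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),& x\in\R^N,\ t>0,\\
0=(\Delta-\lambda_iI)v_i+\mu_iu,\quad i=1,2,& x\in\R^N,\ t>0,
\end{cases}
$$
with positive constant coefficients. Salako and Shen asked whether its spreading speed interval is a single point. We show that in general it is not, in any dimension $N\ge1$. For one set of coefficients we construct two families of nonnegative, compactly supported initial functions whose solutions are global and bounded, and converge to the same constant equilibrium behind their fronts, but spread at different speeds. Both speeds exceed $2\sqrt a$, and we identify them up to an arbitrarily small error. The faster one is the minimal wave speed of a Fisher-KPP equation with nonlinear diffusion. The slower one is the semi-wave speed of a Stefan problem for the same equation. The role of the free boundary is played by a thin shell of aggregated cells, which the population pushes ahead of itself for all time.
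\end{abstract}

\section{Introduction and the Statement of the Main Results}

Populations of cells that release chemicals and steer by them are commonly modeled by systems going back to Keller and Segel \cite{KS}. With one attractant and one repellent, both diffusing fast, and with logistic growth, the model on the whole space reads
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(u\nabla v_1)+\chi_2\nabla\cdot(u\nabla v_2)+u(a-bu),& x\in\R^N,\ t>0,\\
0=(\Delta-\lambda_1I)v_1+\mu_1u,& x\in\R^N,\ t>0,\\
0=(\Delta-\lambda_2I)v_2+\mu_2u,& x\in\R^N,\ t>0,\\
u(\cdot,0)=u_0,& x\in\R^N.
\end{cases}
\end{equation}
Let $u_0\ge0$ be continuous with nonempty compact support. We say that a global bounded solution {\it spreads with speeds in $[c',c'']$} if
\begin{equation}\label{in}
\lim_{t\to\infty}\sup_{|x|\le ct}\Big[\big|u-\tfrac ab\big|+\sum_{i=1}^2\big|\lambda_iv_i-\tfrac ab\mu_i\big|\Big]=0
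\end{equation}
for all $0\le c<c'$, and
\begin{equation}\label{out}
\lim_{t\to\infty}\sup_{|x|\ge ct}\big[u+v_1+v_2\big]=0
\end{equation}
for all $c>c''$. Let $c^*_{low}$ be the supremum of the $c$ for which \eqref{in} holds for every such $u_0$, and $c^*_{up}$ the infimum of the $c$ for which \eqref{out} does (with $\sup\emptyset=0$ and $\inf\emptyset=\infty$). If $\chi_1=\chi_2=0$, then \eqref{main} reduces to the Fisher-KPP equation, and $c^*_{low}=c^*_{up}=2\sqrt a$ (see \cite{AW}). There, the speed is independent of $u_0$ because of the comparison principle, which \eqref{main} lacks. The following is known in the presence of chemotaxis.

\smallskip
\noindent$\bullet$ {\it Under explicit lower bounds on $b$, one has $0<c^*_{low}\le c^*_{up}<\infty$, and both numbers tend to $2\sqrt a$ as $(\chi_1,\chi_2)\to(0,0)$} (Salako and Shen \cite{SS}).

\smallskip
\noindent$\bullet$ {\it With one chemical and $N=1$, the population invades at least at the Fisher-KPP speed, and exactly at this speed if the chemical is a sufficiently weak attractant} (Hamel and Henderson \cite{HH}; Salako, Shen and Xue \cite{SSX}).

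\smallskip
\noindent$\bullet$ {\it A strong repellent raises the speed of traveling waves. If its range is short, the waves are described by an equation of porous medium type} (Griette, Henderson and Turanova \cite{GHT}; Avery, Holzer and Scheel \cite{AHS1}).

\smallskip
A recent account is given in \cite{Sh}. It was asked in \cite[Remark 1.5(ii)]{SS} whether $c^*_{low}=c^*_{up}$, that is, whether \eqref{main} has a spreading speed. Equality could fail merely because a pattern survives behind the front and violates \eqref{in}. The objective of this paper is to show that the speed of the front itself can depend on the initial function.

\medskip
\noindent{\bf Theorem A.} {\it Let $N\ge1$ and $a,b>0$. There are positive $\chi_i,\mu_i,\lambda_i$ $(i=1,2)$ for which the positive constant equilibrium is linearly stable, numbers
$$2\sqrt a<c_1<c_2<c_3<c_4,$$
and continuous compactly supported functions $u_0^{\rm slow}\ge u_0^{\rm fast}\ge0$ with the following properties. Both generate global bounded classical solutions of \eqref{main}. The solution starting from $u_0^{\rm slow}$ spreads with speeds in $[c_1,c_2]$, and the one starting from $u_0^{\rm fast}$ spreads with speeds in $[c_3,c_4]$. In particular, $c^*_{low}\le c_2<c_3\le c^*_{up}$.}

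\medskip
Theorem A follows from two more precise results. Multiply $t$ by $a$, $x$ by $\sqrt a$ and $u$ by $b/a$, and put
$$
\gamma=\frac{a\chi_1\mu_1}{b\lambda_1},\quad \ell=\sqrt{\frac a{\lambda_1}},\qquad D=\frac{a\chi_2\mu_2}{b\lambda_2},\quad h=\sqrt{\frac a{\lambda_2}},\qquad P_k=(I-k^2\Delta)^{-1}.
$$
Speeds are then measured in units of $\sqrt a$, and \eqref{main} becomes
\begin{equation}\label{eq}
u_t=\Delta u-\nabla\cdot\big((\bA+\bB)u\big)+u(1-u),\qquad \bA=\gamma\nabla P_\ell u,\quad \bB=-D\nabla P_hu.
\end{equation}
For $\gamma=0$ and $h\to0$, planar solutions formally satisfy
\begin{equation}\label{pme}
u_t=\big((1+Du)u_x\big)_x+u(1-u).
\end{equation}
For $D\ge2$ the minimal wave speed of \eqref{pme} is (see \cite{AHS1} and the references therein)
$$c_f=\kappa+\frac1\kappa,\qquad \kappa:=\sqrt{D/2}.$$
We may also pose \eqref{pme} on $x<s(t)$ with the Stefan conditions
\begin{equation}\label{stefan}
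u(s(t),t)=0,\qquad s'(t)=-\frac D2\,u_x(s(t),t).
\end{equation}
Let $c_s$ be the speed of the decreasing semi-wave of \eqref{pme}--\eqref{stefan} with limit $1$ at $-\infty$. Lemma \ref{speeds} shows that
\begin{equation}\label{order}
2<\frac{\kappa(\kappa^2+1)}{\kappa^2+3}\le c_s<c_f\qquad\text{for }D\ge14.
\end{equation}

From now on we fix $N\ge1$, $D\ge14$, $M>0$ and $0<\eta<\min\{c_s-2,(c_f-c_s)/2\}$, and we take
\begin{equation}\label{regime}
\ell=\ep^{12},\qquad \ep^3\le\gamma\le2\ep^3 .
\end{equation}
The phrase {\it for small $h$ and $\ep$} means: for $0<h<h_0$ and $0<\ep<\ep_0(h)$, where $h_0$ and $\ep_0(h)$ are positive and may depend on $N,D,M,\eta$.

\medskip
\noindent{\bf Theorem B.} {\it Assume \eqref{regime}. For small $h$ and $\ep$ the following holds. If $u_0\not\equiv0$ is radial and compactly supported, $0\le u_0\le1$ and $\|u_0\|_{C^2}\le M$, then the solution of \eqref{eq} is global and bounded, and spreads with speeds in $[c_f-\eta,c_f+\eta]$.}

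\medskip
Next, let $g(y)=1-(1+y)_+^3$ for $y\le0$ and $g(y)=0$ for $y\ge0$. We consider a ball of population with a thin crowded rim,
\begin{equation}\label{data}
u_0(x)=g(|x|-R)+\ep^{-7}\Big(1-\ep^{-14}\big||x|-R\big|\Big)_++f_0(x).
\end{equation}
Here $f_0$ is any radial function supported in $\{|x|\le R+1\}$ such that $\|f_0\|_{C^2}\le\ep^{20}$ and $u_0\ge0$.

\medskip
\noindent{\bf Theorem C.} {\it Assume \eqref{regime}. For small $h$ and $\ep$ there is $R_0$ such that, for $R\ge R_0$, the solution of \eqref{eq} with initial function \eqref{data} is global and bounded, and spreads with speeds in $[c_s-\eta,c_s+\eta]$. Moreover, there are a $C^1$ function $s(t)$ and a constant $L$ independent of $\ep$ and $R$ such that
\begin{equation}\label{sspeed}
|s(t)-s(t')-c_s(t-t')|\le\eta(t-t')+L\qquad\forall\ t\ge t'\ge0,
\end{equation}
and, for all $t\ge0$, the integral of $u(\cdot,t)$ along a ray over $\{||x|-s(t)|\le\ell\}$ lies between $\ep^8$ and $\ep^5$.}

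\begin{rk}
\begin{description}
\item[(i)] Both behaviors are robust in the class of radial functions (even functions if $N=1$). Also, every function in Theorem B lies below a function of the form \eqref{data}. Thus adding cells can slow an invasion down permanently.

\item[(ii)] Several selected fronts are known to coexist in some reaction-diffusion equations. In the examples constructed in \cite{AHS2} they all travel at the linear speed. In the Nagumo and FitzHugh-Nagumo examples recalled there, different speeds go with different signs of the leading edge. In Theorem A the solutions are positive, the reaction is logistic, and the states ahead of and behind the two fronts are the same.

\item[(iii)] Under \eqref{regime} the total attraction $\gamma$ is small, but $\chi_1\mu_1/b=\gamma/\ell^2$ is large. The sufficient conditions of \cite[Theorems A--D]{SS} therefore fail, and we do not decide whether $c^*_{low}=c^*_{up}$ under those conditions. We do not claim that either solution converges to a traveling wave, or that the slow solutions are stable under nonradial perturbations.
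\end{description}
\end{rk}

We close the introduction with the heuristic picture behind Theorem C. The attraction is too weak to disturb a population of density about $1$, but it holds together a thin dense shell. The shell captures the cells that reach it, and they die there by overcrowding. For the rest of the population it is thus an absorbing boundary. The shell is pushed by the repellent of the cells behind it. Since these lie on one side only, the push is half of the usual velocity $-Du_x$, which is \eqref{stefan}. A few cells always leak through. They invade at speed $2<c_s$, so the shell overtakes them before they can start a fast front.

Spikes coupled to an outer logistic region were studied by matched asymptotics in \cite{KWW}, for an attractive model on an interval. Semi-waves for Fisher-KPP equations with a Stefan condition are due to \cite{DLi,DLo}. Our second moment estimate is a local form of the classical virial argument for Keller-Segel systems, and we obtain convergence behind the front through entire solutions, as in \cite{SS}. The main task of the present paper is to control the shell, the front and the leak together, uniformly in time.

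The paper is arranged as follows. Section 2 constructs front profiles for \eqref{pme}. Section 3 contains a priori estimates, mainly on the shell. In Section 4 we compare solutions of \eqref{eq} with the profiles and prove global existence. Theorems A, B and C are proved in Section 5.

\section{Front profiles of the limit equation}

In this section we prove \eqref{order} and construct the profiles needed later. Put
$$\mathcal N_c[\phi]=\big((1+D\phi)\phi'\big)'+c\phi'+\phi(1-\phi),\qquad F(u)=(1+Du)u(1-u).$$
For a decreasing $\phi$, write $-(1+D\phi)\phi'=q(\phi)$. Then $\mathcal N_c[\phi]=0$ becomes
\begin{equation}\label{pp}
q'=c-F/q.
\end{equation}
For $0\le c\le c_f$ let $q_c$ be the positive solution with $q_c(1)=0$ given by the unstable manifold of the saddle $(\phi,\phi')=(1,0)$. As $(q^2/2)'=cq-F$ and $F>0$, it is positive and bounded on $(0,1)$. It has a limit $q_c(0)$, because $q_c(u)-cu$ is monotone. By substitution, $q_{c_f}(u)=\kappa u(1-u)$. A semi-wave of \eqref{pme}--\eqref{stefan} corresponds to a root of $c=\kappa^2q_c(0)$.

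\begin{lem}\label{speeds}
We have $q_c(0)>0$ for $0\le c<c_f$. The function $c-\kappa^2q_c(0)$ is continuous and strictly increasing on $[0,c_f]$, and has a zero $c_s$, which satisfies \eqref{order}.
\end{lem}

\begin{proof}
Suppose that $\underline q>0$ and $\underline q'\ge c-F/\underline q$ on $(0,1)$, and $\underline q(1)=0$. Then $\underline q\le q_c$, since $\underline q-q_c$ increases wherever it is positive and vanishes at $1$. Hence $q_{c'}\le q_c$ for $c<c'$. By \eqref{pp}, $(q_c-q_{c'})'\ge c-c'$, so $q_c-q_{c'}\le c'-c$. This gives the continuity and the monotonicity.

Suppose that $c<c_f$ and $q_c(0)=0$. Then $k=\limsup_{u\to0}q_c(u)/u$ lies in $[\kappa,c]$, and \eqref{pp} gives $k\le c-1/k$. Thus $c\ge\kappa+1/\kappa$, which is false. So $q_c(0)>0$. In particular $c-\kappa^2q_c(0)$ is negative at $0$ and positive at $c_f$.

Finally, let $c=\kappa(\kappa^2+1)/(\kappa^2+3)$, $\delta=c/\kappa^3$ and $\underline q=\kappa(1-u)(u+\delta)$. Then
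$$
\frac{\underline q\,\underline q'-c\underline q+F}{1-u}=u\big[\kappa^2(1-3\delta)+1-c\kappa\big]+\delta\big[\kappa^2(1-\delta)-c\kappa\big]=\delta\,\frac{\kappa^2-1}{\kappa^2+3}>0 .
$$
So $\kappa^2q_c(0)\ge\kappa^3\delta=c$, that is, $c_s\ge c$. For $\kappa^2\ge7$ we have $c\ge\frac45\sqrt7>2$.
\end{proof}

\begin{lem}\label{profiles}
In each of the following cases there are $\beta>0$ and a smooth nonincreasing function $\phi$, constant near $-\infty$, with the stated properties.
\begin{description}
\item[(i)] If $c>c_f$: $\phi>0$ on $\R$, $\phi(-\infty)>1$, $\phi(\infty)=0$, $\phi^{(j)}/\phi$ is bounded for each $j$, and $\mathcal N_c[\phi]\le-\beta\phi$.
\item[(ii)] If $c_s<c<c_f$: $\phi(-\infty)>1$, $\phi(0)=0$, $0<-\kappa^2\phi'(0)<c$, and $\mathcal N_c[\phi]\le-\beta$ on $(-\infty,0]$.
\item[(iii)] If $0<c<c_f$: $\phi(-\infty)<1$ is as close to $1$ as we wish, $\phi(0)=0$, $\phi'(0)<0$, and $\mathcal N_c[\phi]\ge\beta$ on $(-\infty,0]$. If $c<c_s$, then also $-\kappa^2\phi'(0)>c$.
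\end{description}
\end{lem}

\begin{proof}
In case (i) write $c=\kappa(1+2\beta)+1/\kappa$. The decreasing solution of $(1+D\phi)\phi'=-\kappa\phi(1+2\beta-\phi)$ with range $(0,1+2\beta)$ satisfies $\mathcal N_c[\phi]=-2\beta\phi$. In cases (ii) and (iii) solve $\mathcal N_c[\phi]=-2\beta$ and $\mathcal N_c[\phi]=2\beta$, respectively, along the unstable manifold of the saddle near $(1,0)$. By continuous dependence and Lemma \ref{speeds}, for small $\beta$ the solution decreases and reaches $0$ with slope close to $-q_c(0)$. In all cases $\phi-\phi(-\infty)$ and its derivatives decay exponentially at $-\infty$. Cutting this difference off far to the left uses up less than half of the margin.
\end{proof}

\section{A priori estimates of classical solutions}

In this section we estimate the solution as long as certain bounds hold. We call the initial functions of Theorems B and C {\it fast} and {\it slow}, respectively.

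By \cite[Lemma 2.1]{SS}, \eqref{eq} has a unique nonnegative classical solution, continuous in time in the sup norm, which exists as long as it stays bounded. On compact time intervals it solves a linear equation with bounded coefficients. Hence it is positive for $t>0$ and decays in space faster than any exponential.

We use the following classical facts on linear parabolic equations with bounded coefficients (see \cite[Chapters VI and VII]{Lie}). Besides the strong maximum principle and the Harnack inequality, we use the {\it interior estimate}: the spatial $C^{1,5/6}$ norm and a space-time H\"older norm on a smaller cylinder are bounded by the sup norms of the solution and the source on a larger one. If the cylinders are cut off by $t=0$, the $C^2$ norm of the initial value must be added. We also use the local maximum principle. If $0<\delta\le1$, $z\ge0$, $z_t\le z_{xx}-(Vz)_x+2z$ and $|V|\le4/\delta$ in $\mathcal Q=\{|x-x_0|<\delta,\ (t_0-\delta^2)_+<t\le t_0\}\subset\R^2$, then, with an absolute constant $C$,
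\begin{equation}\label{moser}
z(x_0,t_0)\le C\delta^{-3}\iint_{\mathcal Q}z+C\,{\bf 1}_{\{t_0\le\delta^2\}}\sup_{|x-x_0|<\delta}z(x,0).
\end{equation}

Throughout, $h\le1/2$ and $\ep$ is small in terms of $h$. Constants $C$, and those in $O(\cdot)$, may depend on $N,D,M,\eta,h$, but not on $\ep$, $R$ or time. The symbol $o(1)$ refers to $\ep\to0$, with the same uniformity. A quantity is {\it negligible} if it is $O(\ep^{100})$. We put
$$\alpha=\gamma/\ell^2\in[\ep^{-21},2\ep^{-21}].$$
Points of $\R^N$ are now written $\bx$, and radial functions are identified with even functions of $x\in\R$, where $|x|=|\bx|$. Let $p_k(x)=e^{-|x|/k}/(2k)$, and let $*$ be convolution on $\R$.

\begin{lem}\label{radial}
If $f$ is bounded and radial, then $P_kf-p_k*f$ and its first two derivatives are bounded by $C(k,N)\|f\|_\infty/(1+|x|)$.
\end{lem}

\begin{proof}
For $W=P_kf$, both $\nabla W$ and $\Delta W$ are bounded by $C(k,N)\|f\|_\infty$. Hence $S=k^2(N-1)W'/x$ obeys the stated bound. The difference $Z=W-p_k*f$ is bounded and solves $Z-k^2Z''=S$. So $Z=p_k*S$, and the claim follows.
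\end{proof}

Consequently, as long as $\|u\|_\infty\le\ep^{-12}$,
\begin{equation}\label{1d}
u_t=u_{xx}-(Vu)_x+(1-u+e_0)u,\qquad V=A+B+e_1,\qquad x\ge R/4,
\end{equation}
where $A=\gamma(p_\ell*u)_x$, $B=-Dw_x$ and $w=p_h*u$. The curvature terms are included in $e_0$ and $e_1$ by means of $u_x/x=(u/x)_x+u/x^2$. We choose $R_0$ last, and so large that for $R\ge R_0$ the following are negligible: $e_0$, $e_1$, $\partial_xe_1$, the differences between $A,A_x$ and the radial component and divergence of $\bA$ for $x\ge R/4$, and all contributions to our convolutions from distances beyond $R/8$. For fast data we simply set $R=R_0$. Note that
\begin{equation}\label{A}
A(x)=-\frac\alpha2\int{\rm sgn}(x-x')e^{-|x-x'|/\ell}u(x')\,dx',\qquad |A|\le\alpha\ell\,p_\ell*u,\qquad A_x=\alpha(p_\ell*u-u),
\end{equation}
\begin{equation}\label{B}
B(x)=\frac{\kappa^2}{h^2}\int_0^\infty e^{-\xi/h}\big(u(x-\xi)-u(x+\xi)\big)d\xi,\qquad |B|\le\frac Dhw,\qquad B_x=\frac D{h^2}(u-w).
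\end{equation}

\medskip
\noindent{\bf The shell.} Fix a smooth even cutoff $\vartheta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For slow data we define the center $s(t)$ of the shell by
\begin{equation}\label{center}
\int\zeta(y)u\,dx=0,\qquad y=x-s(t),\quad\zeta(y)=y\,\vartheta(y/\ell).
\end{equation}
At $t=0$ this has a solution $s(0)=R+O(\ep^{29})$. By the implicit function theorem it continues as a $C^1$ function as long as $\int\zeta'(y)u\,dx>0$. Conditions on $y$ always refer to radii $x\ge0$. Let $d=\min\{|y|,1\}$. Let $\omega(y)$ equal $1$ for $|y|\le\ep^{11}$ and $0$ for $|y|\ge\ep^{10}$, and be affine in between. The mass of the shell and the size of the leak are measured by
$$m(t)=\int\omega(y)u\,dx,\qquad\Lambda(t)=\int_{y>\ep}\sinh(y-\ep)\,u\,dx .$$
Put $C_0=8D/h+2+3D/h^2$. Fix $d_0\in(0,1/8)$ with $\frac34(2d_0)^{-1/2}\ge C_0+1$, and let $K=4/d_0$. Until Proposition \ref{global} we assume that the following bounds hold on $[0,T]$.
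\begin{description}
\item[(H1)] $s$ is defined, $s\ge3R/4$ and $|s'|\le4D/h$.
\item[(H2)] $u\le\ep^{-12}$ everywhere, and $u\le\min\{2,\,2K(|y|+\ell)\}$ for $|y|\ge\ell$.
\item[(H3)] $|\bA|\le1$ and $|\dv\bA|\le1/d$ for $|y|\ge\ep^{11}$.
\item[(H4)] $\ep^8\le m\le\ep^5$.
\item[(H5)] $\Lambda\le\ep^{3/4}$.
\end{description}
For fast data we use the conventions $s=\infty$, $y=-\infty$ and $d=1$, and assume only (H2) and (H3).

For slow data, splitting the integral at $y=\ep+\ep^{1/4}$ and using (H2) and (H5) gives
\begin{equation}\label{n}
n(t):=\int_{y>\ep}\cosh(y-\ep)\,u\,dx\le C\ep^{1/2},\qquad\text{and hence}\qquad\int_{y\ge-\ep}u\,dx=o(1).
\end{equation}
By Lemma \ref{radial}, the part of $u$ in $\{|y|\le\ep\}$ contributes $o(1)$ to $P_hu$ and $\nabla P_hu$, uniformly on $\R^N$. For both kinds of data we thus have $w\le3$, $P_hu\le3$, $|B|\le3D/h$ and $|\bB|\le C$.

We first show that the attraction is weak away from the shell.

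\begin{lem}\label{weak}
For $|y|\ge\ep^{11}$ we have $|\nabla u|\le C$, $|\bA|\le C\ep^3$ and $|\dv\bA|\le C\ep\,d^{-5/6}$.
\end{lem}

\begin{proof}
The kernel of $P_\ell$ is $\ell^{-N}G(\cdot/\ell)$, where $G$ is an even probability density, and $G$ and $\nabla G$ are integrable and decay exponentially. So distances beyond $\ep^{11}/8=\ell/(8\ep)$ contribute negligibly to $\bA$ and to $\dv\bA=\alpha(P_\ell u-u)$. For $\ep^{11}/4\le|y|\le\ep^{11}$, (H2) then gives $|\bA|\le C\gamma\ell^{-1}\ep^{11}\le C\ep^2$ and $|\dv\bA|\le C\alpha\ep^{11}\le C\ep^{-10}$. Thus the bounds in (H3) hold for $|y|\ge\ep^{11}/4$.

Take $(\bx_0,t_0)$ with $|y|\ge\ep^{11}$, and let $d$ be evaluated there. By (H1), the cylinder $|\bx-\bx_0|<d/2$, $(t_0-hd^2/(16D))_+\le t\le t_0$ lies in $\{|y|\ge d/4\}$. In it $u\le Cd$, and $u$ solves a linear equation in nondivergence form with drift bounded by $C$ and zeroth order coefficient bounded by $C/d$. If the cylinder meets $t=0$, the first two derivatives of $u_0$ are bounded on its base. The rescaled interior estimate gives $|\nabla u|\le C$ and $[\nabla u]_{C^{5/6}}\le Cd^{-5/6}$ on $|\bx-\bx_0|\le d/4$ at time $t_0$. As $G$ is even, we obtain $|\bA|\le C\gamma$ and $|\dv\bA|\le C\alpha\ell^{11/6}d^{-5/6}\le C\ep d^{-5/6}$.
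\end{proof}

In particular, for $|y|\ge\ep$ and $x\ge R/4$,
\begin{equation}\label{outer}
u_t=u_{xx}+D(uw_x)_x+u(1-u)+o(1)u_x+o(1)u .
\end{equation}
The next lemma describes the shell.

\begin{lem}\label{shell}
For slow data the following hold on $[0,T]$.
\begin{description}
\item[(i)] $m'=\ep^{-10}\big(u(s-\ep^{10},t)+u(s+\ep^{10},t)\big)-\int\omega u^2\,dx+O(\ep)$.
\item[(ii)] $\|u(\cdot,t)\|_\infty\le C\alpha m(t)^2\le C\ep^{-11}$.
\item[(iii)] $s'(t)=B(s(t),t)+O(\ep)$.
\item[(iv)] For $\ell/2\le|y|\le\ell$ we have $u\le Cm/\ell$ and $-{\rm sgn}(y)A\ge\alpha m/C$.
\end{description}
\end{lem}

\begin{proof}
For each of the test functions $f=f(y)$ used below, \eqref{1d} gives
\begin{equation}\label{test}
\frac d{dt}\int fu=\int\big(f''+(V-s')f'+(1-u+e_0)f\big)u .
\end{equation}

(i) Take $f=\omega$, so that $\omega''$ consists of four point masses. Use $u\le C|y|$ and $|V-s'|\le C$ on the support of $\omega'$, and $m\le\ep^5$.

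(ii) By (i), (H2) and (H4), $|m'|\le2\ep^{-12}m$. Fix $t$ and put $\delta=1/(\alpha m(t))$, so that $\delta\le\ep^{13}=\ep\ell$. During the time interval $[(t-\delta^2)_+,t]$, $m$ changes by a factor $1+o(1)$ and $s$ changes by $O(\delta^2)$. By \eqref{A} and (H2), $|A|\le\alpha m$. So $|V|\le4/\delta$ during this interval, and \eqref{moser} gives $u\le Cm/\delta=C\alpha m^2$ for $|y|\le\ell$. The initial term is covered because $\|u_0\|_\infty\le C\ep^{-7}\le C\alpha m(0)^2$. For $|y|\ge\ell$ we have $u\le2\le\alpha m^2$.

(iii) Let $I=\{|y|\le\ell\}$, and write $A=A^{\rm in}+A^{\rm out}$ for the parts generated by $u{\bf1}_I$ and by the rest of $u$. By (H2),
\begin{equation}\label{split}
\int_Iu=m+O(\ep^{20}),\qquad\int_{\ell\le|y|\le2\ell}u\le C\ell^2,\qquad|A^{\rm out}|\le C\alpha\ell^2\le C\ep^3\ \text{ for }|y|\le2\ell .
\end{equation}
Since the kernel is odd, $\int_IA^{\rm in}u=0$. Together with $|A|\le\alpha m$ this gives $\int\zeta'Au=O(\ep^3m)$. Next, $\int\zeta''u=O(\ell)=O(\ep^4m)$, and by (ii), $\int\zeta(1-u+e_0)u=O(\ell\ep^{-11}m)=O(\ep m)$. By \eqref{B},
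\begin{equation}\label{Bosc}
B(x)=B(s)+O(\ep)\qquad\text{for }|y|\le\ep .
\end{equation}
Finally $\int\zeta'u=m+O(\ep^{20})$. So (iii) follows from \eqref{center} and \eqref{test} with $f=\zeta$.

(iv) Take $f=y^2\vartheta(y/\ell)$ and $Q=\int fu$. By \eqref{split}, all terms in \eqref{test} other than $\int_I2yA^{\rm in}u$ are at most $Cm$. Symmetrizing,
$$
\int_I2yA^{\rm in}u=-\frac\alpha2\iint_{I\times I}|y-y'|e^{-|y-y'|/\ell}u(x)u(x')\le-\frac\alpha{4e^2\ell}\iint_{I\times I}(y-y')^2u(x)u(x').
$$
By \eqref{center} and \eqref{split}, $\int_Iyu=O(\ell^3)$. So the last double integral is
$$2\int_Iu\int_Iy^2u-2\Big(\int_Iyu\Big)^2\ge m(Q-C\ell^4).$$
Hence $Q'\le m\big(C-\alpha Q/(4e^2\ell)\big)$. Since $Q(0)\le C\ep^{35}\le\ell/\alpha$, we get $Q\le C\ell/\alpha$. Therefore
\begin{equation}\label{annulus}
\int_{\ell/4\le|y|\le2\ell}u\le\frac C{\alpha\ell}\le C\ep m .
\end{equation}
Thus $\{|y|\le\ell/4\}$ carries the mass $(1-O(\ep))m$, and the bound on $A$ follows from \eqref{A}, \eqref{split} and \eqref{annulus}. For $\ell/2\le|y|\le\ell$, the cylinder used in (ii) lies in the region of \eqref{annulus}, where $u_0\le C\ell$. So \eqref{moser} gives $u\le C/(\delta\alpha\ell)+C\ell\le Cm/\ell$.
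\end{proof}

We now show that the shell acts as an absorbing boundary.

\begin{lem}\label{absorb}
For $|y|\ge\ell$ we have $u\le\frac32K(|y|+\ell)$ and $u\le1+o(1)$.
\end{lem}

\begin{proof}
The first bound concerns slow data and $|y|\le d_0$ only. Let $\psi(r)=r-r^{3/2}$ and $k=\ell^{-1}\ep^{-1/2}$. By (H4), $1/\ell=o(k)$ and $k=o(\alpha m)$. On $\ell/2\le|y|\le d_0$ consider
$$U=z+E,\qquad z=K\psi(|y|+\ell),\qquad E=\ep^{-12}e^{-k(|y|-\ell/2)} .$$
We have $u<U$ for $|y|=\ell/2$ and $|y|=d_0$ by (H2), and at $t=0$ because $u_0\le4|y|$ in this region. Suppose that $u$ reaches $U$ for a first time. At the contact point, \eqref{1d} written in the variable $y$ and the definition of $C_0$ give
\begin{equation}\label{cont}
0\le K(\psi''+C_0)+Ck^2E-AU'-A_xU\le-K+Ck^2E-AU'-A_xU .
\end{equation}
Since $\psi$ is concave and increasing on $[0,1/4]$, we have $\ell|z'|\le z$. So \eqref{A} implies
\begin{equation}\label{key}
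-Az'-A_xz\le\alpha uz .
\end{equation}

For $|y|\ge\ell$ all terms containing $E$ are negligible. The left side of \eqref{key} is then at most $C\ep$: for $|y|\ge\ep^{11}$ by Lemma \ref{weak}, and for $\ell\le|y|\le\ep^{11}$ because $\alpha uz\le C\alpha\ep^{22}$. This contradicts \eqref{cont}.

For $\ell/2<|y|\le\ell$ we use $u=z+E$, which gives $uz\le z^2+uE$. By \eqref{key} and Lemma \ref{shell}(iv), the right side of \eqref{cont} is at most
$$-K+\alpha z^2+\big(Ck^2+2\alpha u-\alpha mk/C\big)E .$$
Here $\alpha z^2\le C\ep^3$, and the bracket is negative because $u\le Cm/\ell$. This is again a contradiction. Hence $u<U$, which gives the first bound.

For the second bound fix $\delta>0$. We have $u\le C\ep$ for $\ell\le|y|\le\ep$. Suppose that $u$ reaches $1+\delta$ in $\{|y|\ge\ep\}$ for a first time. At that point $P_hu\le1+\delta+o(1)$, so $\dv\bB\ge-o(1)$. Then \eqref{eq} and Lemma \ref{weak} give $0\le u_t\le(1+\delta)(-\delta+o(1))$, which is false for small $\ep$.
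\end{proof}

The last two lemmas of this section assume information on the front, which will be supplied in Section 4. In both, the data are slow and $L\ge1$ is independent of $\ep$, $R$ and $T$.

\begin{lem}\label{mass}
If $u(s(t)-L,t)\ge1/2$ on $[0,T]$, then $2\ep^8\le m\le\ep^5/2$ on $[0,T]$.
\end{lem}

\begin{proof}
On $-L\le y\le-\ep^{11}$ we have, in the variable $y$, $u_t\ge u_{yy}-C|u_y|-Cu/d$. For $k\ge1$ the function $z=\delta(e^{k(|y|-\ep^{11})}-1)$ satisfies $z''=k|z'|$ and $z\le d|z'|$. So it is a subsolution for a large $k$ independent of $\ep$. As $u_0\ge d/2$ in this region, $z\le u$ on the parabolic boundary for a small $\delta>0$ independent of $\ep$. Hence $u(s-\ep^{10},t)\ge\ep^{10}/C$. By Lemma \ref{shell}(i), (ii) and the Cauchy-Schwarz inequality on $I$,
$$\frac1C-C\alpha m^3\le m'\le C-\frac{m^2}{8\ell}.$$
The left side is positive if $m\le2\ep^8$, and the right side is negative if $m\ge\ep^5/2$. Since $m(0)=(1+o(1))\ep^7$, the lemma follows.
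\end{proof}

\begin{lem}\label{leak}
If $s(t)-s(t')\ge(c_s-\eta)(t-t')-L$ for $0\le t'\le t\le T$, then $\Lambda\le C\ep$ on $[0,T]$.
\end{lem}

\begin{proof}
Put $\xi=y-\ep$. For $\xi\ge0$, the population to the left of $s+\ep$ contributes exactly $B_0(t)e^{-\xi/h}$ to $B$, with $B_0\ge0$. The rest contributes $O(n)$. By Lemma \ref{shell}(iii), \eqref{Bosc} and Lemma \ref{weak},
$$s'=B_0+O(n+\ep),\qquad V-s'=-B_0(1-e^{-\xi/h})+O(n+\ep).$$
Since $h\le1/2$, we have $1-e^{-\xi/h}\ge1-e^{-2\xi}\ge\tanh\xi$. Apply \eqref{test} with $f=\sinh\xi_+$, and use $\Lambda\le n$ and \eqref{n}. This gives
$$\Lambda'\le u(s+\ep,t)+(2-B_0)\Lambda+C(n+\ep)n\le(2-s')\Lambda+C\ep .$$
As $\Lambda(0)\le C\ep^{20}$ and $c_s-\eta>2$, integration yields
$$\Lambda(t)\le e^L\Lambda(0)+C\ep\int_0^te^{L-(c_s-\eta-2)(t-t')}dt'\le C\ep .\eqno\qedhere$$
\end{proof}

\section{Global existence}

In this section we show that the profiles of Section 2, slightly modified, are barriers for \eqref{eq}. We then deduce that (H1)--(H5) hold for all time. Only finitely many profiles are used, and they are chosen before $h$. Constants $C_*$, and those in $O_*(\cdot)$, are independent of $h$ as well as of $\ep$, $R$ and time.

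\begin{lem}\label{small}
Given $\sigma,\nu\in(0,1)$, there is $\delta_1>0$, independent of $h$, such that the following holds for small $h$ and $\ep$. Let $x_0\ge R/2$. Suppose that $x_0\le s(t)-\sigma h$ for slow data, and that $t\ge1$ for fast data. If $u(x_0,t)\le\delta_1$, then $w(x_0,t)\le\nu$.
\end{lem}

\begin{proof}
Suppose that $w(x_0,t)>\nu$, and choose $M_1$ with $2e^{-M_1}\le\nu/8$. By (H2) and \eqref{n}, the sets $\{|x-x_0|\ge M_1h\}$ and $\{y\ge-\nu h/8\}$ together contribute at most $\nu/4+o(1)$ to $w(x_0,t)$. So $u(x_1,t)\ge\nu/2$ at some point $x_1$ outside them.

Use the variables $Y=y/h$ and $\tau=t/h^2$, with $Y=(x-x_0)/h$ for fast data. By \eqref{outer} and (H1), $u\in[0,2]$ solves a linear equation in $\{y<-\ep,\ x>R/4\}$ whose coefficients are bounded in terms of $D$ alone. The values of $Y$ at $x_0$ and $x_1$ are at most $M_1$ apart, and their distance from the boundary is bounded below in terms of $\sigma$ and $\nu$. By the interior estimate there is $\tau_0\in(0,1)$, independent of $h$, such that $u$ varies by less than $\nu/16$ at each of these values of $Y$ during any $\tau$-interval of length $\tau_0$.

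If $t\ge h^2\tau_0$, the Harnack inequality bounds $u(x_0,t)$ below by a positive constant independent of $h$. If $t<h^2\tau_0$, the data are slow, and the initial values at the two points differ by at most $4M_1h$. Then $u(x_0,t)\ge\nu/4$.
\end{proof}

\noindent{\bf The barriers.} For a profile of type (i) in Lemma \ref{profiles} we put $\Phi=\phi$. For types (ii) and (iii) let $q=-\phi'(0)$, and fix $z_0>0$ with $\phi'\le-q/2$ on $[-2z_0,0]$. Fix $0<\sigma<\min\{1,q/2\}$ so small that
\begin{equation}\label{sigma}
\kappa^2(q+\sigma)<c\ \text{ for type (ii)},\qquad\kappa^2e^{-\sigma}(q-\sigma)>c\ \text{ for type (iii) with }c<c_s .
\end{equation}
With the upper sign for type (ii) and the lower sign for type (iii), set
$$\Phi(z)=\phi(z)\pm\sigma h\big(1-\vartheta(z/z_0)e^{z/(2h)}\big)\quad(z\le0),\qquad\Phi(z)=0\quad(z\ge0).$$
For small $h$, $\Phi$ is nonincreasing, it is constant for $z\le-C_*$, and for $z\le0$
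\begin{equation}\label{shape}
|\Phi'|\le C_*,\qquad\Phi(z)\ge\min\{|z|,1\}/C_*,\qquad\big|\Phi(z)-q|z|\big|\le\sigma|z|+C_*z^2 .
\end{equation}
We call $\Phi$ a {\it lower barrier} for type (iii). We call it an {\it upper barrier} for type (i) if the data are fast, and for type (ii) if they are slow.

\begin{lem}\label{contact}
The following holds for small $h$ and $\ep$. Let $\Phi$ be a barrier with speed $c$, let $X\ge7R/8$ and $t\in(0,T]$, and suppose that $u(x_0,t)=\Phi(x_0-X)$ at some $x_0\ge0$.
\begin{description}
\item[(i)] If $\Phi$ is an upper barrier, $u(x,t)\le\Phi(x-X)$ for $0\le x\le s(t)-\ep$, and $x_0<s(t)-\ep$, then $u_t(x_0,t)<-c\Phi'(x_0-X)$.
\item[(ii)] If $\Phi$ is a lower barrier, $u(x,t)\ge\Phi(x-X)$ for $x\ge0$, and $X\le s(t)-\sigma h$ (and $t\ge1$ for fast data), then $u_t(x_0,t)>-c\Phi'(x_0-X)$.
\end{description}
\end{lem}

\begin{proof}
For $x\le3R/4$ the barrier equals the constant $\theta=\Phi(-\infty)$. Suppose first that $x_0\le R/2$. In case (i) this is excluded by Lemma \ref{absorb}. In case (ii), $u(\cdot,t)$ has a local minimum at $x_0$ and $P_hu\ge\theta-o(1)$ there, so $u_t\ge\theta(1-\theta)-o(1)>0$.

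Now let $x_0\ge R/2$ and $z=x_0-X$. Upper signs refer to (i) and lower signs to (ii). Put $W=p_h*(u-\Phi(\cdot-X))$. At $x_0$ we have $u_x=\Phi'$, $\pm(u_{xx}-\Phi'')\le0$ and $W_{xx}=W/h^2$. So \eqref{outer} gives
\begin{equation}\label{ineq}
\pm(u_t+c\Phi')\le\pm\mathcal M[\Phi]\pm DJ+o(1)(\Phi+|\Phi'|),
\end{equation}
where
$$\mathcal M[\Phi]=\Phi''+c\Phi'+D\big(\Phi\,(p_h*\Phi)'\big)'+\Phi(1-\Phi),\qquad J=\Phi'W_x+\Phi W/h^2 .$$
We must show that the right side of \eqref{ineq} is negative.

For a profile of type (i), $\mathcal M[\Phi]=\mathcal N_c[\phi]+O_*(h)\phi\le-\beta\phi/2$. Also $u\le\Phi(\cdot-X)$ on $\R$, so $|W_x|\le-W/h$. Since $|\Phi'|\le C_*\Phi\le\Phi/h$, we get $J\le0$. This settles type (i).

For the other types $z<0$, because $u>0$. Write $E=e^{z/(2h)}$. Then
$$\Phi=\phi+O_*(h),\qquad\Phi'=\phi'+O_*(E),\qquad\Phi''=\phi''\mp\frac{\sigma E}{4h}+O_*(h).$$
We convolve with $p_h$, taking into account the jump of $\Phi'$ at $0$ and the bounds $p_h(z)\le E/(2h)$ and $p_h*E=\frac43E$. This gives
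$$(p_h*\Phi)'=\phi'+O_*(h+E),\qquad(p_h*\Phi)''=\phi''+O_*(h+E/h).$$
As $\Phi\le C_*|z|$, it follows that
$$\mathcal M[\Phi]=\mathcal N_c[\phi]\mp\frac{\sigma E}{4h}+O_*\Big(h+\frac{(h+|z|)E}h\Big).$$
The quantity $(h+|z|)E/h$ is at most $2\sqrt h\,E/h$ for $|z|\le\sqrt h$, and is $O_*(h)$ otherwise. Hence, for small $h$,
\begin{equation}\label{M}
\pm\mathcal M[\Phi]\le-\frac\beta2-\frac{\sigma E}{8h}.
\end{equation}

To estimate $J$, let $f=\pm(\Phi(\cdot-X)-u)$ and $Z=(p_h*f_+)(x_0)$. We have $(p_h*f_-)(x_0)=o(1)$. In case (i) this follows from \eqref{n}, and in case (ii) from the fact that $f_-$ is supported in $x\le-3R/4$. Since $|p_h'|=p_h/h$,
\begin{equation}\label{J}
\pm J\le\Big(|\Phi'|-\frac\Phi h\Big)\frac Zh+o(1).
\end{equation}
If $|\Phi'|\le\Phi/h$, the proof is complete. Otherwise \eqref{shape} gives $u(x_0,t)=\Phi(z)\le C_*h$ and $|z|\le C_*h$, so that $E\ge1/C_*$. By \eqref{M} and \eqref{J} it then suffices to have $Z\le\nu$, for a certain $\nu>0$ independent of $h$. In case (i), $Z\le(p_h*\Phi)(z)\le C_*h$. In case (ii), $Z\le w(x_0,t)\le\nu$ by Lemma \ref{small}, once $C_*h\le\delta_1$.
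\end{proof}

Put $c_\pm=c_s\pm\eta$, so that $2<c_-<c_s<c_+<c_f$.

\begin{lem}\label{upper}
For slow data, $s(t)-s(t_0)\le c_+(t-t_0)+L_1$ for $0\le t_0\le t\le T$, where $L_1$ depends only on $D$ and $\eta$.
\end{lem}

\begin{proof}
Let $\Phi$ be the upper barrier with speed $c_+$, and let $L_1\ge1$ be such that it is constant on $(-\infty,-L_1]$. Put $X(t)=s(t_0)+L_1+c_+(t-t_0)$. The condition $X\ge7R/8$ in Lemma \ref{contact} serves in case (i) only to exclude $x_0\le R/2$, for which $X\ge3R/4$ is enough; so that case applies here. By Lemma \ref{absorb}, at $t=t_0$ we have
$$s<X-h^2,\qquad u<\Phi(x-X)\ \text{ for }0\le x\le s-\ep .$$
Consider the first time at which one of these fails. Equality in the second is impossible at $x=s-\ep$, where $u\le C\ep<\Phi(-h^2)$, and it is impossible elsewhere by Lemma \ref{contact}(i). So $s=X-h^2$ and $s'\ge c_+$. But Lemma \ref{shell}(iii), \eqref{B}, \eqref{n} and \eqref{shape} give
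$$s'\le\frac{\kappa^2}{h^2}\int_0^\infty e^{-\xi/h}\Phi(-h^2-\xi)\,d\xi+o(1)\le\kappa^2(q+\sigma)+O_*(h)+o(1),$$
which is less than $c_+$ by \eqref{sigma}.
\end{proof}

\begin{lem}\label{lower}
Let $\Phi$ be a lower barrier with speed $c$, and let $[t_0,t_1]\subset[0,T]$, with $t_0\ge1$ for fast data. Let $X\ge7R/8$ be continuous and piecewise affine on $[t_0,t_1]$ with $0\le X'\le c$. Suppose that $u(x,t_0)>\Phi(-\infty)$ for $0\le x\le X(t_0)$.
\begin{description}
\item[(i)] If $X\le s-\sigma h$ on $[t_0,t_1]$, then $u(x,t)>\Phi(x-X(t))$ for $x\ge0$ and $t\in[t_0,t_1]$ with $t>t_0$.
\item[(ii)] If the data are slow, $c<c_s$ and $X(t_0)<s(t_0)-\sigma h$, then $X<s-\sigma h$ on $[t_0,t_1]$.
\end{description}
\end{lem}

\begin{proof}
At a first contact point in $0\le x\le X(t)$ we would have $u_t\le-X'\Phi'\le-c\Phi'$, where $X'$ is the left derivative. This contradicts Lemma \ref{contact}(ii) and proves (i).

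For (ii), at the first time with $s=X+\sigma h$ we have $s'\le c$, and (i) applies up to that time. By Lemma \ref{shell}(iii), \eqref{B}, \eqref{n} and \eqref{shape},
$$s'\ge\frac{\kappa^2}{h^2}\int_{\sigma h}^\infty e^{-\xi/h}\Phi(\sigma h-\xi)\,d\xi-o(1)\ge\kappa^2e^{-\sigma}(q-\sigma)-O_*(h)-o(1).$$
This exceeds $c$ by \eqref{sigma}.
\end{proof}

\begin{prop}\label{global}
For small $h$ and $\ep$, and $R\ge R_0$, the solutions with fast and slow data are global, and the bounds assumed for them in Section 3 hold for all time. For slow data there is $L$, depending only on $D$ and $\eta$, such that \eqref{sspeed} holds and
\begin{equation}\label{behind}
u(x,t)\ge1/2\qquad\text{for }0\le x\le s(t)-L,\ t\ge0.
\end{equation}
\end{prop}

\begin{proof}
At $t=0$ the bounds hold with room to spare. For (H2), (H4) and (H5) this is read off from $u_0$. For (H3) it follows from the last step in the proof of Lemma \ref{weak}, and for $s'(0)$ from the computation in Lemma \ref{shell}(iii). On compact intervals of existence, $u$, $\bA$ and $\dv\bA$ are uniformly continuous in space and time, and $s'$, $m$ and $\Lambda$ are continuous. It is therefore enough to show that the bounds on $[0,T]$ imply strictly better ones. For (H2) and (H3) this is done in Lemmas \ref{weak}, \ref{shell}(ii) and \ref{absorb}, which settles the fast case. For slow data, Lemma \ref{shell}(iii) gives $|s'|\le3D/h+O(\ep)$.

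Let $\Phi_-$ and $\Phi_+$ be lower barriers with speeds $c_-$ and $c_+$, chosen so that
$$1/2<\Phi_-(-\infty)<\Phi_+(-\infty)<1 .$$
The second one exists because $c_+<c_f$. Lemma \ref{lower}(ii) with $\Phi_-$ and $X=R-2+c_-t$ gives $s\ge R-2$. So (H1) is improved.

Next we show that the population keeps up with the shell. Given $t_1\in[0,T]$, put
$$X(t)=\max\{R-3,\ s(t_1)-L_1-2-c_+(t_1-t)\},\qquad0\le t\le t_1 .$$
By Lemma \ref{upper}, $X\le s-1$ and $X(0)\le R-1$. Lemma \ref{lower}(i) with $\Phi_+$ gives
$$u(x,t_1)\ge\Phi_+(-\infty)\qquad\text{for }0\le x\le s(t_1)-L,$$
for some $L\ge L_1$ depending only on $D$ and $\eta$. This proves \eqref{behind}.

It also allows us to apply Lemma \ref{lower}(ii) with $\Phi_-$ from any time $t'$, taking $X(t)=s(t')-L+c_-(t-t')$. Hence $s(t)-s(t')\ge c_-(t-t')-L$. Together with Lemma \ref{upper} this is \eqref{sspeed}. Lemmas \ref{mass} and \ref{leak} now apply, and they improve (H4) and (H5).
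\end{proof}

\section{Spreading properties of classical solutions}

In this section we prove Theorems A, B and C. Since $u$ is bounded and the kernel of $P_k$ is a probability density, the limits \eqref{in} and \eqref{out} for $v_1,v_2$ follow from those for $u$ at slightly different speeds. So we consider $u$ only. The next lemma identifies the state behind the front.

\begin{lem}\label{liouville}
Let $t_n\to\infty$ and, for slow data, $s(t_n)-|\bx_n|\to\infty$. A subsequence of $u(\cdot+\bx_n,\cdot+t_n)$ converges locally uniformly to a solution $\tilde u$ of \eqref{eq} on $\R^N\times\R$. If $\inf\tilde u>0$, then $\tilde u\equiv1$.
\end{lem}

\begin{proof}
Compactness follows from parabolic estimates, and the nonlocal terms converge because $u$ is bounded. Let $\bA,\bB$ now be the fields of $\tilde u$. Then $\tilde u\le2$, $|\bA|\le1$ and $|\dv\bA|\le1$. The function $z=\tilde u-1$ solves
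\begin{equation}\label{z}
z_t=\Delta z-(\bA+\bB)\cdot\nabla z-\tilde u\,(z+\dv\bB+\dv\bA),\qquad\dv\bB=\frac D{h^2}(z-P_hz).
\end{equation}
Let $\|\cdot\|$ be the sup norm on $\R^N\times\R$. By the interior estimate and the kernel bound in Lemma \ref{weak},
$$\|\dv\bA\|\le C\ep\sup_t[\nabla z(\cdot,t)]_{C^{5/6}}\le C\ep\big(\|z\|+\|\dv\bA\|\big).$$
So $\|\dv\bA\|\le\|z\|/2$ for small $\ep$. Suppose that $\sup z=\|z\|>0$. After passing to a further limit of translates, the supremum is attained. At that point $z_t=0$, $\nabla z=0$, $\Delta z\le0$ and $\dv\bB\ge0$, so \eqref{z} gives $0\le-\tilde u\|z\|/2$, which is false. The case $\inf z=-\|z\|<0$ is excluded in the same way, using $\inf\tilde u>0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Proposition \ref{global} gives global existence, boundedness and \eqref{sspeed}. The bounds on the mass of the shell follow from Lemma \ref{mass} and \eqref{split}.

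Let $c<c_s-\eta$, $t_n\to\infty$ and $|\bx_n|\le ct_n$. By \eqref{sspeed} and \eqref{behind}, every limit in Lemma \ref{liouville} is at least $1/2$, and hence equals $1$. This proves \eqref{in}.

Let $c>c_s+\eta$. Then $ct-s(t)\to\infty$, so (H5) gives $\int_{ct}^\infty u(x,t)\,dx\to0$. As $|u_x|\le C$ in this region by Lemma \ref{weak}, \eqref{out} follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
The solution is global and bounded by Proposition \ref{global}. Let $\Phi$ be the upper barrier with speed $c=c_f+\eta$. For large $X_0\ge R$ we have $u_0(x)<\Phi(x-X_0)$. Since $\Phi$ decays only exponentially, a first contact between $u$ and $\Phi(x-X_0-ct)$ would occur at a finite point. Lemma \ref{contact}(i) excludes this, and \eqref{out} follows for all speeds above $c_f+\eta$.

Next we show that $u\to1$ locally uniformly, by a standard persistence argument (compare \cite{HH,SSX}). There is $\delta_0>0$ such that, for $t\ge1$,
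$$u(\bx,t)\le\delta_0\quad\Longrightarrow\quad|\bA+\bB|\le\tfrac14\ \text{ and }\ u+\dv(\bA+\bB)\le\tfrac14\ \text{ at }(\bx,t).$$
Indeed, suppose that $u(\bx_n,t_n)\to0$ with $t_n\ge1$. By compactness and the strong maximum principle, $u(\cdot+\bx_n,t_n)\to0$ locally uniformly, so the fields and their divergences at $(\bx_n,t_n)$ tend to $0$.

Let $r=8+4N$, $\theta=(1-|\bx-\bx_1|^2/r^2)_+$ and $\psi=\theta^2$, where $\bx_1\in\R^N$ is arbitrary. Where $\theta>0$,
$$\Delta\psi-\tfrac14|\nabla\psi|+\tfrac12\psi\ge\frac8{r^2}-\frac{2\theta}r+\frac{\theta^2}2>0 .$$
Choose $\delta>0$ so small that $\underline u=\min\{\delta_0,\delta e^{t/8}\}\psi$ is less than $u$ at $t=1$. At a first contact point we would have both $u_t\le\underline u/8$ and $u_t\ge\underline u/4>0$. Hence $\liminf_{t\to\infty}u(\bx_1,t)\ge\delta_0$ for every $\bx_1$. Lemma \ref{liouville} with $\bx_n=0$ shows that $u\to1$ locally uniformly.

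Now let $\Phi$ be a lower barrier with speed $c=c_f-\eta$. For some $t_0\ge1$ we have $u(x,t_0)>\Phi(-\infty)$ on $[0,R]$. By Lemma \ref{lower}(i), $u(x,t)\ge\Phi(x-R-c(t-t_0))$ for $t\ge t_0$. Lemma \ref{liouville} then gives \eqref{in} for all speeds below $c_f-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $D=14$ and $M=1$, and choose $\eta$, $h$, $\ep$ and $R\ge2$ so that Theorems B and C hold with $\gamma=\ep^3<1$. Put
$$\lambda_1=a/\ell^2,\qquad\lambda_2=a/h^2,\qquad\mu_1=\mu_2=1,\qquad\chi_1=b\gamma/\ell^2,\qquad\chi_2=bD/h^2 .$$
In the linearization of \eqref{eq} at $u=1$, the mode with wave number $k$ has growth rate
$$-1-k^2\Big(1-\frac\gamma{1+\ell^2k^2}+\frac D{1+h^2k^2}\Big)\le-1,$$
so the equilibrium is linearly stable. Take a fast initial function supported in the unit ball, and the function \eqref{data} with $f_0=0$, which lies above it. Returning to the original variables, we obtain Theorem A with
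$$c_1=(c_s-\eta)\sqrt a,\quad c_2=(c_s+\eta)\sqrt a,\quad c_3=(c_f-\eta)\sqrt a,\quad c_4=(c_f+\eta)\sqrt a .$$
These numbers are ordered as stated by the choice of $\eta$.
\end{proof}

\end{document}
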